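# Framed invariance of the diagram calculus for Gray categories with duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrett, Meusburger and Schaumann showed, assuming a conjecture, that the evaluation of a standard surface diagram in a spatial Gray category is invariant under oriented isomorphisms. We prove this without the conjecture and extend it to all diagrams, including branched ones. We also remove the spatial hypothesis. In any Gray category with duals, a framed homeomorphism changes the evaluation by an explicit factor determined by rotation numbers. Invariance holds exactly when the category is spatial.

## 1. Introduction

### Known results

Let 𝒢 be a Gray category with duals [BMS, Def. 3.10]. We use the notation of [BMS]: □, ∘ and · are the compositions, \* and # the duals, ε the cups, η the folds, T the triangulators and σ the tensorators. A generic labelled stratification X⁰ ⊂ X¹ ⊂ X² of the cube is called a diagram. Each diagram D evaluates to a 3-morphism ev(D).

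For progressive diagrams, which do not use duals, isotopy invariance is [BMS, Thm. 2.32]. The main invariance result with duals, [BMS, Thm. 6.9 and Cor. 6.10], has three restrictions.

1. It assumes an unproved conjecture on projections of PL isotopies [BMS, Conj. 6.8]. Even the case X¹ = ∅ is conditional [BMS, Cor. 6.11].
2. It covers only *standard surface diagrams*: X² is a 2-manifold, and no fold meets X¹. General diagrams are explicitly left open.
3. It requires 𝒢 to be spatial.

Douglas and Reutter also state isotopy invariance as a conjecture, for pivotal 2-categories [DR, §2.2]. These are the one-object spatial case; see [GMW] for this dictionary and for recent examples. I know of no later proof.

For diagrams without surfaces, invariance is the classical coherence theorem for ribbon and braided pivotal categories [RT, FY]. For knots, the role of rotation numbers is described by Trace's theorem [T]. Complete sets of moves are known for projections of smooth unbranched surfaces in three and four dimensions [BBP, CRS].

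### New results

Let C = [0,1]³ have coordinates (w,x,y), and let p(w,x,y) = (x,y) be the projection used for evaluation. We call the w-direction *vertical*. An open embedding is **upright** if it is locally of the form

$$(w,z)\mapsto (a(w,z),\,b(z)),$$

with a strictly increasing in w and b an orientation-preserving local homeomorphism of the plane.

A **framed isomorphism** h: D → D′ is a homeomorphism of C that is the identity on ∂C, preserves strata and labels, and is upright near the graph Γ = X¹. Thus h preserves the blackboard framing of lines and vertices. It is otherwise unrestricted, and need not be PL or smooth. It has a *rotation class* r(h) ∈ H¹(Γ,∂Γ;ℤ), defined in §2. On a closed line, or a line with both ends on ∂C, this is the change in the rotation number of the projected line.

For a 2-morphism ν, [BMS, Lemma 4.6] constructs an isomorphism Δ_ν: #ν ⇛ \*#\*ν. The functor # is fully faithful [BMS, Cor. 4.7], so there is a unique automorphism u_ν of ν with

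$$(\Delta_{\nu^*})^*=\Delta_\nu\cdot \#u_\nu. \tag{1}$$

By definition, 𝒢 is spatial exactly when every u_ν is an identity. To fix signs, orient the plane so that the curl in the diagram of Δ_ν, followed from source to target, has rotation number −1.

**Theorem.** *Let 𝒢 be any Gray category with duals, and let h: D → D′ be a framed isomorphism of 𝒢-labelled diagrams. Then r(h) is divisible by 2. Orient the lines e of D, let ν_e be their labels, and let n be any integral cochain with 2[n] = r(h). Then*

$$\operatorname{ev}(D')=\operatorname{ev}(D[n]),$$

*where D[n] is obtained by inserting on each line e a vertex labelled* $u_{\nu_e}^{\,n(e)}$.

**Corollary A.** *Evaluation is invariant under all framed isomorphisms if and only if 𝒢 is spatial. For every 𝒢, it is invariant under those with r(h) = 0.*

**Corollary B.** *Corollaries 6.10 and 6.11 of [BMS] hold unconditionally. That is, for spatial 𝒢, an oriented isomorphism of standard surface diagrams with induced labels preserves the evaluation. If X¹ = ∅, spatiality is not needed.*

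We do not prove Conjecture 6.8 itself; the argument makes it unnecessary. Section 3 proves invariance under smooth isotopies that stay upright near Γ. Section 4 shows that r(h) is the only obstruction to finding such an isotopy. Section 5 reduces homeomorphisms to diffeomorphisms. Section 6 computes the effect of the obstruction.

## 2. Definitions and tools

### Diagrams

The faces w = 0, 1 of C are its *lids*, and the other faces are its *walls*. A **diagram** is a chain of closed sets X⁰ ⊂ X¹ ⊂ X² ⊂ C, missing the lids, such that each point of X² has an upright chart onto one of these models:

- a *sheet* w = 0, a *fold* x = w², or a *cusp* x = w³ ± yw;
- a *book*: the y-axis as a line, with k ≥ 0 pages {w = j|x|, x ≤ 0}, 1 ≤ j ≤ k, and l ≥ 0 pages {w = jx, x ≥ 0}, 1 ≤ j ≤ l;
- a *vertex*: the cone from 0 on a finite graph in the cylinder x² + y² = 1. Away from 0 it has only sheet, fold and book points. Its lines and folds are finitely many rays with distinct projections.

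At the walls we use halves of the sheet, fold and book models. Only sheets meet x = 0, 1.

Let S be the union of X¹, the folds and the cusps. We require p|S to be injective except for finitely many interior transverse crossings of lines or folds. A diagram is **smooth** if its charts are diffeomorphisms and its crossings are smoothly transverse. We write Σ = X² ∖ X¹.

The generic PL diagrams of [BMS, Defs. 6.1, 6.2] have this form, once the points where folds meet lines are counted as vertices.

The **shadow** of D is the planar graph p(S) with the following data: the ordered finite fibre of X² over each cell, the types of its points, and the way these fibres converge to those over adjacent cells.

### Labels and evaluation

We recall the labelling of [BMS].

- Regions carry objects.
- Locally cooriented surfaces carry 1-morphisms. Reversing the coorientation applies #.
- An oriented line carries a 2-morphism between the □-products of the pages on its two sides. Reversing the orientation applies \*.
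- A vertex carries a 3-morphism from an identity to the cyclic word of lines and folds around it. Different starting points of the word are identified by pivotal rotation.

A homeomorphism that is upright near Γ transports all these labels.

Label folds by η or η\*, cusps by T, T⁻¹ or their rotations, and crossings by σ or σ⁻¹. Whisker each label by the sheets above and below it. The shadow is now a string diagram in a planar 2-category 𝒢(𝒜,ℬ), and ev(D) is its value. By [BMS, Thm. 3.9 and Lemma 3.13], ev(D) depends only on the labelled shadow up to planar isotopy. In particular, upright homeomorphisms of C that preserve each face do not change it.

By attaching product collars to C, we may assume that framed isomorphisms are the identity *near* ∂C.

### The rotation class

Let h be upright near Γ, covering the planar germ b_q at q ∈ Γ. For a small vector v ≠ 0, put

$$\theta(q,v)=\arg\bigl(b_q(pq+v)-b_q(pq)\bigr)-\arg v\in\mathbb R/2\pi\mathbb Z .$$

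This function is continuous, has degree zero in v, and vanishes near ∂Γ = Γ ∩ ∂C. Define r(h) ∈ H¹(Γ,∂Γ;ℤ) to be the class of q ↦ θ(q,v). Angles add under composition, so

$$r(h'h)=r(h)+h^*r(h').$$

For smooth h, it is the class of q ↦ db_q ∈ GL₂⁺ ≃ S¹.

A **box** is an upright image of [−1,1] × (disc) whose lids miss X². Consider an upright homeomorphism of a box that is the identity near its walls. By the Alexander trick in the disc, it can be altered near the lids, away from X², so that it extends by the identity. We call the result a **box map**.

For an upright map on a simply connected domain, θ lifts to ℝ. Hence box maps have r = 0, and r is unchanged under conjugation by upright homeomorphisms of C.

### Classical results used

We use the Schoenflies theorem in the plane, Alexander's theorem that a smooth 2-sphere in ℝ³ bounds a ball, and the isotopy extension and tubular neighbourhood theorems with parameters [P, C1]. We also use the following.

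**(F1)** [W, Ri, BBP] A generic map from a surface to the plane has only folds and cusps, and these are stable. A generic one-parameter family has in addition isolated *lips*, *beaks* and *swallowtail* points. Their versal unfoldings are

$$(s^3+(\lambda+y^2)s,\ y),\qquad (s^3+(\lambda-y^2)s,\ y),\qquad (s^4+\lambda s^2+ys,\ y).$$

Genericity is obtained by jet transversality. The perturbation can therefore be arbitrarily small, and trivial on a closed set near which the condition already holds.

**(F2)** [C2] The group of diffeomorphisms of the 3-ball that are the identity near the boundary is connected.

**(F3)** [Mo, Mu, H] Suppose a homeomorphism of smooth manifolds of dimension at most 3, without boundary, is a diffeomorphism outside a compact set. Then it agrees with a diffeomorphism outside a larger compact set. In dimension 2, the two can be joined by a compactly supported isotopy.

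**(F4)** [KS, Essay I, App. A] Suppose two topological collars are defined near a closed set Z ⊂ ∂M, and agree near Z outside a compact set Z′. Then they can be made to agree near Z by a homeomorphism of M that fixes ∂M and is supported in any given neighbourhood of Z′.

## 3. Isotopies that are upright near the graph

The part of a diagram over a disc has a *value*: a 3-morphism from an identity to the word read around the boundary of the disc.

**Lemma 1.** *Suppose that over a disc Q a diagram is separated into layers by horizontal planes missing X². Then its value depends only on the values of the layers and on the order in which their strings meet ∂Q.*

*Proof.* By induction it suffices to treat two layers. Move all string ends to the target and cut the string diagram into elementary steps. Between steps we see a shuffle s of a word α from the upper layer and a word β from the lower layer.

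Let c_s be the composite of tensorators that moves all letters of α to the left of all letters of β, interchanging each pair at most once. Two such composites differ only in the order of interchanges at disjoint positions. So c_s is well defined.

Consider a step Ψ: s ⇛ s′. If it is a crossing between the layers, then c_{s′}·Ψ = c_s. Otherwise it applies a whiskered 3-morphism Φ to a consecutive, possibly empty, subword from one layer. This includes cups and caps, by [BMS, Def. 3.10(1)]. By naturality of σ and its compatibility with ∘, the composite c_{s′}·Ψ·c_s⁻¹ is then Φ applied to α or to β.

Thus the total value, followed by the final c_s, is the horizontal composite of the whiskered values of the two layers. ∎

Fix a smooth diagram D and a compact neighbourhood N of Γ in X². Let 𝒰 be the space of diffeomorphisms of C that are the identity near ∂C and upright near N, with the C^∞ topology. Call g ∈ 𝒰 *generic* if gD is a smooth diagram. Call it *admissible* if p∘g|Σ has only the singularities listed in (F1). Admissibility puts no condition on multiple points.

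**Lemma 2.** *Generic elements are dense in 𝒰.*

*Proof.* By (F1), perturb g away from N and ∂C so that p∘g|Σ has only folds and cusps. Then p is locally injective on the compact singular set S of gD.

Cover the multiple points of p|S by the central parts of finitely many small boxes, on each of which p|S is injective. For a small vector λ_i ∈ ℝ², take a diffeomorphism supported in the i-th box that is upright away from its lids and translates its central part by λ_i. Composing g with these maps keeps it in 𝒰.

Distinct points of S on one vertical line never lie in the same box. So the parameters λ_i move their projections independently. By parametric transversality, almost every small choice of the λ_i gives a generic element. ∎

**Lemma 3.** *Every admissible g has a neighbourhood in 𝒰 on whose generic elements g′ the evaluation ev(g′D) is constant.*

*Proof.* The normal forms show that p has finite fibres on g(X²). They also show that the singular set S of gD consists of finitely many special points (vertices, cusps, lips, beaks and swallowtails) and finitely many curves immersed by p. Moreover, p|S is locally injective.

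Separate the points of each fibre by horizontal planes. Over a small disc, these planes cut gD into layers. Each layer lies in one local model, and p|S is injective on it.

Choose a rectangular grid on the square so fine that each rectangle lies in one of these discs. By Sard's theorem, we may assume that the grid lines are transverse to the projected curves and miss the projected special points, and that the grid corners miss p(S).

For generic g′ close to g, the same planes cut g′D into layers over each rectangle. We claim that the value of each layer is independent of g′.

For sheets, folds and cusps, stability shows that the shadow of the layer changes only by isotopy. The same holds for books and vertices. Indeed, uprightness near N keeps the singular curves fixed in the source, and their projections move by a C¹-small amount. At a vertex these projections have distinct tangent directions.

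At a lips, beaks or swallowtail point, the layer is given by the unfolding in (F1) with λ > 0 or λ < 0. Since the surface is embedded, its height is monotone in s, and this determines the order of its sheets. The two signs of λ give equal values:

- for lips, by T_F·T_F⁻¹ = 1;
- for beaks, by T_F⁻¹·T_F = 1;
- for the two mirror forms of the swallowtail, by [BMS, Def. 3.10(2d)] and the inverse of that equation.

Up to rotation of the plane, these are all the cases. This proves the claim.

The order of strings along a grid edge can depend on g′ only within a cluster of strings that have the same projection under g. The members of a cluster belong to different layers in both adjacent rectangles. Just before the edge, insert crossings that order the cluster by height. Just after it, insert their inverses. This changes neither the evaluation nor the values of the layers.

Now every rectangle has a boundary word and layer values independent of g′. By Lemma 1 its value is independent of g′, and hence so is ev(g′D). ∎

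**Proposition 4.** *Let h: D → D′ be a framed diffeomorphism of smooth diagrams. Suppose h is joined to the identity by a smooth isotopy h_t that is the identity near ∂C and upright on a fixed neighbourhood of Γ. Then ev(D′) = ev(D).*

*Proof.* Choose N inside that neighbourhood. By (F1), perturb the family p∘h_t|Σ, away from N, ∂C and t = 0, 1, so that it has only the listed singularities. Keep the height function unchanged. A small perturbation of this kind is a perturbation through embeddings, and extends to C.

We obtain a path of admissible elements of 𝒰. Cover it by finitely many open sets as in Lemma 3. By Lemma 2, any two that meet have a generic element in common. So the evaluations at the two ends agree. ∎

## 4. Making an isotopy upright

The next lemma is an explicit case of the h-principle for directed embeddings. The idea of following a homotopy of normals in small steps by corrugation comes from Gromov and Eliashberg–Mishachev [EM, Ch. 4]; compare [RS].

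**Lemma 5.** *Let K = [0,1]², and let γ(s,t) be a smooth family of embedded arcs in ℝ³, with t the family parameter. Let n: K → S² be perpendicular to ∂_sγ. Suppose n is homotopic, relative to a neighbourhood of ∂K, to a map into the open hemisphere ⟨·,∂_w⟩ > 0.*

*Then γ can be deformed through families of embedded arcs to a family with no vertical tangent. The deformation is trivial near ∂K and can be arbitrarily C⁰-small.*

*Proof.* First let m: K → S² be smooth, with |m − n| < 1 everywhere and m = n near ∂K. Put

$$U=\partial_s\gamma,\qquad B=\frac{U\times m}{|U\times m|},\qquad c=\frac{\langle U,m\rangle}{\langle n,m\rangle}.$$

These are defined because ⟨n,m⟩ > 0 and n ⊥ U. The function c vanishes near ∂K. Choose a cutoff χ: K → [0,1] that equals 1 on the support of c and vanishes near ∂K. For large L, set

$$\tilde\gamma=\gamma+L^{-1/2}\chi\sin(Ls)\,B+\frac{c}{2L}\sin(2Ls)\,n .$$

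The displacement is small and normal to the arc. Scaling it from 0 to 1 therefore gives a deformation through sections of a tubular neighbourhood, and these are embedded arcs.

The new tangent is

$$\tilde U=U+L^{1/2}\chi\cos(Ls)\,B+c\cos(2Ls)\,n+O(L^{-1/2}).$$

Hence, uniformly on K,

$$\langle\tilde U,m\rangle=2\langle U,m\rangle\cos^2(Ls)+O(L^{-1/2}),$$

$$\langle\tilde U,U\rangle=|U|^2+O(L^{-1/2}),\qquad \langle\tilde U,B\rangle=L^{1/2}\chi\cos(Ls)+O(1).$$

The last two estimates give $|\tilde U|\ge c_0\,(1+L^{1/2}\chi|\cos Ls|)$ for a constant c₀ > 0. Since χ = 1 wherever ⟨U,m⟩ ≠ 0, the first estimate gives

$$\langle\tilde U,m\rangle/|\tilde U|=O(L^{-1/2}).$$

Project m perpendicularly to Ũ and normalise. This gives a unit normal field along the new family that is as close to m as we wish, and equals n near ∂K.

Now choose n = m₀, m₁, …, m_J along the given homotopy, with |m_{j+1} − m_j| < 1/2. Apply the construction J times, each time with error less than 1/2. If the last error is small enough, the final normal field has positive vertical component. The final tangents are perpendicular to it, so they are not vertical. ∎

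**Proposition 6.** *Let h be a framed diffeomorphism of smooth diagrams. Then r(h) is divisible by 2. If r(h) = 0, then there is an isotopy as in Proposition 4.*

*Proof.* Subdivide Γ so that all its edges are embedded closed arcs. By (F2), choose an isotopy h_t from the identity to h that is the identity near ∂C and is constant for t near 0 and 1. We modify it in four steps, keeping its ends fixed.

Let P ⊂ GL₃⁺ be the group of matrices taking ∂_w to a positive multiple of itself. Derivatives of upright maps lie in P. We have P ≃ GL₂⁺ ≃ S¹ and GL₃⁺/P = S².

*Step 1: vertices.* Rescaling retracts germs of diffeomorphisms at a point onto affine maps, and it preserves uprightness. Since S² is simply connected, the path of germs of h_t at an interior vertex is homotopic, relative to its ends, to a path of upright germs. By isotopy extension, we may assume that every h_t is upright near the vertices.

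*Step 2: the obstruction.* For an oriented edge e, put K_e = e × [0,1] and define

$$A\colon K_e\to GL_3^+,\qquad A(q,t)=dh_t(q).$$

It sends a neighbourhood of ∂K_e into P. Let d(e) ∈ π₁(P) = ℤ be the class of A|∂K_e, with the side t = 1 traversed along e. This loop is null-homotopic in GL₃⁺, so d(e) is even.

On a relative cycle of Γ, the contributions of the sides {v} × [0,1] cancel at interior vertices and vanish at boundary vertices. The side t = 0 contributes nothing. So the cochain d represents r(h), which is therefore divisible by 2.

Suppose now that r(h) = 0. Then d/2 vanishes on relative cycles. So it is the coboundary of an integer-valued function k on the interior vertices.

A loop of rotations through 4π is null-homotopic in SO(3). Hence there is a loop of diffeomorphisms, supported in a small ball about v, which near v is rotation about the vertical axis through the total angle −4πk(v). Precomposing h_t with these loops subtracts 2δk from d. We may therefore assume that d = 0.

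*Step 3: tangents.* Since d(e) = 0 and π₂(GL₃⁺) = 0, there is a homotopy A^τ from A to a map into P, relative to a neighbourhood of ∂K_e. Let ξ be a tangent field of e. Let n^τ be the normalised component of A^τ∂_w perpendicular to A^τξ.

Then n⁰ is normal to the arcs h_t(e), and n¹ has positive vertical component. By Lemma 5 and isotopy extension, we may assume that no arc h_t(e) has a vertical tangent. The deformation is small and is supported away from the ends of e, so it does not disturb the other edges.

*Step 4: neighbourhoods of edges.* Use an upright chart in which e lies on the y-axis, and put γ_t(y) = h_t(0,0,y). Choose a smooth horizontal field V_t(y) such that (V_t, pγ_t′) is oriented like (∂_x, ∂_y). The map

$$f_t(w,x,y)=\gamma_t(y)+xV_t(y)+w\,\partial_w$$

is upright near e.

Take a cutoff χ(y,t) that equals 1 near ∂K_e and is supported where h_t is already upright. Replace f_t by χh_t + (1−χ)f_t. It is still upright near e: its planar part is independent of w, and the required signs of the derivatives along e are convex conditions.

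Now f_t and h_t are two families of tubular neighbourhoods of the same arcs, and they agree near ∂K_e. Their derivatives on normal bundles differ by a map (K_e,∂K_e) → (GL₂⁺,1). This map is null-homotopic because π₂(GL₂⁺) = 0. By the tubular neighbourhood theorem with parameters, h_t can be deformed to agree with f_t near e, without change near ∂K_e.

After doing this for every edge, compactness gives a fixed neighbourhood of Γ on which all h_t are upright. ∎

## 5. Smoothing

**Lemma 7.**

*(a) An orientation-preserving homeomorphism b of the square that carries the shadow of D to that of D′ lifts to an upright homeomorphism carrying D to D′. Such lifts can be patched by partitions of unity on the square.*

*(b) Every diagram is carried to a smooth one by an upright homeomorphism. At each vertex we may prescribe any smooth cone with the correct local shadow. If the diagram is already smooth near the walls, the homeomorphism can be the identity there.*

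*Proof.* (a) Matching the points of each fibre in order determines the lift on X². Triangulate the square with the shadow as a subcomplex, and extend the lift by induction over the cells.

Over an open cell, X² consists of the graphs of functions s₁ < … < s_m. They extend continuously to the closed cell, because X² is closed and has finite fibres. Let s_i′ be the corresponding functions for D′, composed with b.

The increasing homeomorphisms of [0,1] form a convex set. So the lift over the boundary of the cell extends to some fibrewise increasing homeomorphism ψ over the cell. Follow ψ by the fibrewise piecewise-linear map taking each ψ(s_i) to s_i′. This correction tends to the identity at the boundary, since ψ(s_i) − s_i′ tends to zero there. This completes the induction.

Fibrewise convex combinations of lifts are lifts, which gives the patching statement.

(b) By (a), it suffices to realise the shadow smoothly, up to a planar homeomorphism. A vertex cone is realised by drawing its link smoothly in the cylinder, with quadratic turning points and the standard book model at its nodes.

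Make the planar graph smooth, with the shape of the appropriate model near each of its vertices. Over small discs about these vertices, stack the smooth models in the prescribed order. Extend over strips along the edges using the product models, and then over the regions using disjoint graphs of functions. The data to be interpolated are tubular neighbourhoods of planar arcs, increasing reparametrisations of the w-axis, and strictly ordered height functions. The first extend from the ends of an arc, and the other two form convex sets. So each extension exists, and can be made relative to the walls. ∎

**Proposition 8.** *Let h: D → D′ be a framed isomorphism. After applying upright homeomorphisms to D and D′, both are smooth and are related by a framed diffeomorphism with the same rotation class as h.*

*Proof.* Put an identity-labelled vertex on each closed line and on its image. Conjugate h by an upright homeomorphism that makes D smooth. Then D′ is smooth near the walls. By Lemma 7(b), composing h with a box map makes D′ smooth. We use the same smooth cone at v and h(v). The rotation class is unchanged.

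*A smooth map near Γ.* At each vertex there is now a smooth upright germ from D to D′ that matches the cells of the local shadows as h does. At ∂Γ we take the identity germ.

These germs extend along the lines. To see this, note that two smooth upright automorphisms of a book that agree on its axis, and preserve its direction, can be patched with a cutoff depending on y. The result preserves the book because each page is convex. This gives book charts along compact arcs of lines, and then lets us join the given germs to a map (w,x,y) ↦ (w,x,f(y)) in those charts.

We obtain a smooth upright stratified germ g along Γ. It makes the same identifications of vertices, lines and pages as h.

*Making h equal to g near Γ.* At a vertex, k = g⁻¹h covers a planar germ that preserves each ray and sector of the local shadow. By the Schoenflies theorem, this is the germ of a homeomorphism that is supported in a small disc and preserves the same cells. Lift it to a box by Lemma 7(a). Patch the lift with k near the vertex and with the identity near the walls. This gives a box map that preserves the labelled diagram D and has germ k at the vertex. Precompose h with its inverse.

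Now k is the identity near the ends of each line. In a book chart, it covers a planar germ along a segment of the y-axis that preserves the axis and is the identity near the ends. Apply the Schoenflies theorem on each side to extend this germ to a homeomorphism supported in a thin rectangle. The same construction removes it by a box map.

Thus h = g near Γ, and r(h) has not changed. All further changes take place away from Γ ∪ ∂C.

*The surfaces.* The homeomorphism h|Σ is a diffeomorphism outside a compact subset of the interior of Σ. By (F3), a compactly supported isotopy makes it a diffeomorphism. Extend this isotopy over a tubular neighbourhood of Σ, tapering it to the identity.

Next compare the image under h of a smooth tubular neighbourhood of Σ with a smooth tubular neighbourhood of Σ′, chosen to agree with it outside a compact set. Cut along Σ′ and apply (F4). This makes h a diffeomorphism near X² ∪ ∂C.

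*The regions.* Finally apply (F3) to h on the 3-manifold (int C) ∖ X².

None of these changes alters the correspondence of strata or coorientations. So labels are still preserved. ∎

## 6. Proof of the theorem

By Proposition 8, we may assume that D, D′ and h are smooth. By Proposition 6, r(h) is divisible by 2. Propositions 4 and 6 prove that ev(D′) = ev(D) when r(h) = 0.

### 6.1 Removing the rotation class

Consider an arc with two curls that have opposite crossing signs and the same sense of rotation. With its blackboard framing, it is isotopic relative to its ends to a straight framed arc. This is the double-twist move [K]. Its rotation number is +2 or −2, and both occur.

Let B be a standard book in a box. By isotopy extension and the tubular neighbourhood theorem, there are diffeomorphisms κ₊ and κ₋, supported inside the box and upright near the axis, with rotation classes +2 and −2. By Lemma 2, we may assume that κ₊B and κ₋B are smooth diagrams. Fix these choices for each pair (k,l) of page numbers.

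Suppose B is labelled, with line label ν. Put

$$\tau^{\pm}=\operatorname{ev}(\kappa_\pm B)\colon\nu\Rrightarrow\nu .$$

Applying κ₊ and κ₋ in consecutive boxes on B, in either order, gives rotation class 0. By the case already proved, τ⁻ is inverse to τ := τ⁺.

Now let 2[n] = r(h). On each line e, choose |n(e)| small disjoint book boxes whose projections meet no other part of the shadow. In them apply κ₊ or κ₋, according to the sign of n(e). The resulting framed diffeomorphism κ: D → κD has r(κ) = r(h). Hence r(hκ⁻¹) = 0, and

$$\operatorname{ev}(D')=\operatorname{ev}(\kappa D).$$

The shadow of κD differs from that of D by whiskered copies of the shadows of κ_±B. Whiskering is a strict pivotal 2-functor, so each copy can be replaced by a vertex labelled τ or τ⁻¹.

This proves the formula of the theorem with τ in place of u. By Proposition 8, that version holds for all framed isomorphisms. It remains to show that τ = u_ν.

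### 6.2 Identifying the factor

Let ν: F ⇒ G, where F and G are the products of the pages on the two sides of B. By its definition in the proof of [BMS, Lemma 4.6], Δ_ν is the composite of the following whiskered 3-morphisms, in the order listed:

$$\varepsilon_{*\#*\nu},\qquad \text{two tensorators},\qquad T_F,\qquad \varepsilon_\nu^*,\qquad (T^*_{G^\#})^{-1}.$$

Expand η and T on the products F and G using [BMS, Def. 3.10(2b),(2c)], so that each page has its own folds and cusps. Draw the result as a smooth diagram E, with ev(E) = Δ_ν.

We claim that E has one line, with one curl, and that all its pages are discs. Follow the slices y = const. Tensorators and triangulators do not change their abstract topology.

The source slice has one point of the line, joined to the boundary by one arc for each page. The first step adds a cup. The slice then has three points labelled ν, ν\*, ν, the last being the original one.

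- For a page of F, one arc runs from the boundary to the first point, and another from the second point to the third. Both lie on one disc.
- For a page of G, one arc runs from the first point to the second, and another from the third point to the boundary. They lie on two different discs.

The second and third points then cross, and are joined by the cap ε_ν\*. For each page of F, this closes off an arc by a half-disc. For each page of G, it joins the two discs by a band. This proves the claim.

Make the same construction for ν\*, and rotate it through π about the vertical axis. We get a diagram E′ with

$$\operatorname{ev}(E')=(\Delta_{\nu^*})^*,$$

which we draw to agree with E near ∂C. Its pages are also discs. Followed from source to target, the line of E has rotation number −1 by our convention. The line of E′ has rotation number +1, because the rotation exchanges source and target.

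There is a framed isomorphism E → E′. Suppose first that there is at least one page. Book charts give an upright identification of thin tubes around the two lines, equal to the identity near their ends. Together with the identity of ∂C, it identifies the tori bounding the two exteriors, and matches the boundaries of the pages.

These boundaries are disjoint essential curves, since each crosses a meridian of the tube once. Cutting the exteriors along the pages therefore leaves pieces bounded by spheres. Each piece has connected complement in ℝ³, so it is a ball by Alexander's theorem. Extend the identification by coning, first over the pages and then over the balls.

If there are no pages, add one labelled by an identity 1-morphism, construct the homeomorphism, and erase the page. Its folds and triangulators are identities, so it does not affect the evaluations.

This framed isomorphism has rotation class 2. Apply §6.1, inserting the new vertex near the source of E. By the definition of # on 3-morphisms, we get

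$$(\Delta_{\nu^*})^*=\Delta_\nu\cdot\#\tau .$$

Comparison with (1) gives τ = u_ν. This proves the theorem. ∎

## 7. The corollaries

*Proof of Corollary A.* If 𝒢 is spatial, every u_ν is an identity. If r(h) = 0, take n = 0. In either case the theorem gives invariance.

Conversely, given ν: F ⇒ G, take the book with one page labelled F and one labelled G. The framed isomorphism κ₊ changes its evaluation from 1_ν to u_ν. So invariance forces u_ν = 1 for all ν. ∎

*Proof of Corollary B.* Let f: D → D′ be an oriented isomorphism of standard surface diagrams [BMS, §6.2]. After attaching collars, f is the identity near ∂C.

On a ribbon neighbourhood R ⊂ X² of Γ, the projection p is a local homeomorphism, and likewise in D′. By hypothesis, f preserves the orientations that p induces on these ribbons. Hence

$$\tilde f(q+s\,\partial_w)=f(q)+s\,\partial_w\qquad(q\in R,\ |s|\text{ small})$$

is upright near Γ and agrees with f on R.

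The map f preserves the orientations of both C and R, so it takes the upper side of R to the upper side of f(R). By (F4), applied on each side, we can change f to agree with this upright map near Γ, without changing it on X² or near ∂C.

The result is a framed isomorphism, and the labels it transports are the induced labels of [BMS, Def. 6.7]. Corollary A applies. If X¹ = ∅, then r(f) = 0, so spatiality is not needed. ∎

**Example.** Take finite-dimensional ℤ-graded vector spaces with the usual symmetry. Twist the pivotal structure so that a line ν in degree 1 has left and right dimensions q and q⁻¹, and strictify. This is a Gray category with duals having one object and one 1-morphism, and u_ν = q^{±2}. A framed isomorphism that turns a round circle over has r = ±2. The theorem gives exactly the change between the two dimensions. Thus the correction factor is nontrivial whenever q² ≠ 1.
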